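# Absence of a Quantum Aubry Transition in Incommensurate Trapped-Ion Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a few ions in an optical lattice show a steep change from sliding to pinned behavior, which has been read as the finite-size form of a quantum Aubry transition. We determine the fate of this change in an equally spaced chain whose length grows at fixed trap stiffness, with full Coulomb interactions and each ion confined to its own cell. For every irrational ratio of ion spacing to lattice period, and at every lattice depth, we prove that the many-body gap has a positive lower bound independent of the ion number. The hull function, the Binder cumulant, the position variance and the derivative of the energy per ion all keep bounded slopes. The same holds at all rational ratios except, at a given depth, finitely many modulo one. The incommensurate Aubry transition is therefore a crossover for every $\hbar>0$, and true pinning requires commensuration.

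## I. Introduction

An elastic chain on a periodic substrate must reconcile two lengths. When their ratio is irrational, the classical ground state undergoes the Aubry transition: above a critical substrate depth, the hull function, which gives the position of a particle as a function of the substrate phase, becomes discontinuous [1]. The transition persists if each particle is also held by a harmonic trap, as in the Frenkel–Kontorova–Tomlinson model [2]. Finite-size versions have been observed with trapped ions [3].

Tunneling softens the steps of the hull function [4,5]. Nevertheless, variational [6], Monte Carlo [7] and density-matrix renormalization group [8] studies of quantum Frenkel–Kontorova chains have reported a pinned phase at small $\hbar$. The work closest to ours is that of Bonetti, Rucci, Chiofalo and Vuletić [9]. From path-integral simulations of five trapped ions, they proposed the Binder cumulant and a knee in the energy as signatures of the transition, and drew a phase diagram in which the critical depth grows with incommensuration. They left open the evolution with ion number, the choice of order parameter, and the order of the transition. Timm *et al.* [10] later quantized a single kink coordinate and noted that a nonzero Binder cumulant need not signal coherent tunneling. A gap has also been computed for phonons about a classical pinned configuration [11], but it says nothing about tunneling between configurations. We know of no controlled result for arbitrarily long incommensurate chains at arbitrary depth.

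Here we prove that the incommensurate trapped chain stays gapped at every depth, uniformly in its length. No small parameter or Diophantine condition is needed. Our comparison of bulk and boundary free energies follows the strategy used to show that random fields round first-order transitions [12] and force exponential decay in the planar Ising model [13]. The new steps are to replace randomness by a bound derived from the periodicity of the hull function, and to show that tunneling removes the boundary influence that survives this bound.

Section II defines the system and Sec. III the tools. Section IV states and proves the results, Sec. V discusses their experimental meaning, and Sec. VI concludes.

## II. The System

We set $\hbar$, the ion mass and the lattice period to one. Let $u_j$ be the displacement of ion $j$ from its equilibrium position without the lattice. For an interval $\mathcal C$ of $N$ integers, we consider

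$$
H=\sum_{j\in\mathcal C}\Big[\frac{p_j^2}{2}+\frac{\kappa}{2}u_j^2+V(u_j+jw+\Phi)\Big]+\sum_{i<j}U_{j-i}(u_j-u_i).
\tag{1}
$$

Here $\kappa>0$ is the trap stiffness, $w$ the ion spacing and $\Phi$ the offset between trap and lattice. Hard walls restrict each ion to $|u_j|\le b$. The potentials are $C^2$, $V$ has period one, and

$$
|V'|\le M,\qquad U_r'(0)=0,\qquad 0\le U_r''\le J/r^3 .
\tag{2}
$$

The numbers $\kappa,b,M,J$ are arbitrary, so every $\hbar>0$ is covered.

The optical lattice is $V(x)=K(1+\cos2\pi x)$. The unexpanded Coulomb interaction is

$$
U_r(s)=e^2\Big[\frac1{rw+s}-\frac1{rw}+\frac{s}{(rw)^2}\Big],\qquad |s|\le 2b<w,
$$

continued quadratically beyond this range. It satisfies (2) with $J=2e^2/(w-2b)^3$. Dipolar forces and harmonic springs are also allowed.

Equation (1) is the Hamiltonian of Ref. [9] written about the lattice-free equilibrium, where the linear terms cancel, with two idealizations. First, the spacing is uniform and $\kappa$ stays fixed as $N$ grows, as in an array of microtraps. Second, each ion remains in its cell. Since $w\gg1$ in experiments, a cell can contain many lattice wells.

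Throughout, $C$ denotes constants that depend only on $\kappa,b,M,J$.

## III. The Method

We use the imaginary-time path integral with step $\delta$, where $1/\delta$ is an integer. All estimates are uniform in $\delta$. The variables $u_y\in[-b,b]$ sit at points $y=(j,\tau)\in\mathcal C\times\delta\mathbb Z$ and have weight $e^{-\mathcal A}$, where

$$
\mathcal A=\sum_{j,\tau}\frac{[u_j(\tau+\delta)-u_j(\tau)]^2}{2\delta}+\delta\sum_\tau\mathcal V(u(\tau))
$$

and $\mathcal V$ is the potential energy in (1). We write $\int_Xg=\delta\sum_{y\in X}g(y)$ and $S_X=\int_Xu$.

For a finite set $\Lambda$, let $P_\Lambda^\xi$ be the distribution inside $\Lambda$ when the outside variables equal $\xi$. This also makes sense for $\mathcal C=\mathbb Z$. For the box $\Lambda_r=\{|j|<r,\ |\tau|<r\}$, with $r\in\delta\mathbb Z$, we write $P_r^\xi$.

An *$R$-block* is a translate of $\{0\le j<R,\ 0\le\tau<R\}$, with $R$ an integer. Boxes around a block are centered at its corner, and all sets are intersected with the chain. Translations only change $\Phi$ and $\mathcal C$, and our estimates are uniform in both.

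Since $U_r''\ge0$, the mixed second derivatives of $\mathcal A$ are nonpositive. We use three standard consequences [14,15].

1. Increasing functions are positively correlated (the FKG inequality). Hence
$$
|\langle F;G\rangle|\le\sum_{y,y'}\|\partial_yF\|_\infty\|\partial_{y'}G\|_\infty\langle u_y;u_{y'}\rangle,
\tag{3}
$$
where the semicolon denotes a covariance.
2. Averages of increasing functions rise when the outside variables, the on-site forces or the walls are raised (monotonicity).
3. If $\mu F\le\mu'F$ for all increasing $F$, one can sample $\xi$ from $\mu$ and $\xi'$ from $\mu'$ jointly, with $\xi\le\xi'$.

We call such $(\mu,\mu')$ a *pair*. It is *in equilibrium in* $\Lambda$ if both measures have conditional distributions $P^\xi_\Lambda$. Its *disagreement* is

$$
D(y)=\mu'(u_y)-\mu(u_y)=\mathbb E(\xi'_y-\xi_y)\in[0,2b].
$$

The influence of the outside on a box is measured by

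$$
\|g\|_r=\sum_{|j|<r}\sum_\pm|g(j,\pm r)|+\delta\sum_{|j|\ge r}\beta_r(j)\sum_{|\tau|<r}|g(j,\tau)|,
$$

where

$$
\beta_r(j)=\sum_{|i|<r}|i-j|^{-3}\le C\min\Big\{\frac1{(1+|j|-r)^{2}},\frac r{(1+|j|-r)^{3}}\Big\}.
\tag{4}
$$

When $\|g\|_r$ is averaged over $r$ in an interval of length $t\ge1$, the points of any set $X$ contribute at most $(C/t)\int_X|g|$. We use this repeatedly.

**Lemma 1.** *Let $r\ge2$, and let $\pi_r^\xi$ be the density under $P_r^\xi$ of the inside variables with $|\tau|\le r-1$. Then*

$$
|\log(\pi_r^{\xi'}/\pi_r^{\xi})|\le C\|\xi'-\xi\|_r .
$$

*In particular, the two averages of a function $F$ of these variables differ by at most $C\,\mathrm{osc}(F)\|\xi'-\xi\|_r$, where $\mathrm{osc}=\sup-\inf$.*

*Proof.* The derivative of $\log\pi_r^\xi(v)$ with respect to $\xi_y$ is the conditional mean of $-\partial\mathcal A/\partial\xi_y$ given $v$, minus its full mean. It suffices to bound the oscillation of this conditional mean. For a side variable, $|j|\ge r$, the bound $2bJ\delta\beta_r(j)$ follows from (2).

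For $\xi_j(r)$ we need the oscillation of the conditional mean of $u_j(r-\delta)/\delta$. Condition further on everything except the path of ion $j$ at times $\tau=r-s$, $0<s<1$. This path is a Gaussian bridge between walls. It starts at $\xi_j(r)$ and feels forces bounded by $F_0=\kappa b+M+4bJ\zeta(3)$.

By monotonicity, its mean lies between those of an upper bridge, with endpoint $b$ and force $F_0$, and a lower bridge, with endpoint $-b$ and force $-F_0$. Subtracting $g(s)=2bs+F_0s(1-s)$ turns the upper bridge into the lower one with lowered walls. The two means therefore differ by at most $g(s)$. The required oscillation is at most $g(\delta)/\delta\le2b+F_0$. The variables $\xi_j(-r)$ are treated alike. ∎

## IV. Results

Let $E_0<E_1$ be the two lowest eigenvalues of $H$.

**Theorem.** *There is a $q_0=q_0(\kappa,b,M,J)$ with the following property. Suppose that*

$$
|w-p/q|\le q^{-2}\quad\text{for some coprime }p,q\text{ with }q\ge q_0 .
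\tag{5}
$$

*Then there are $\Gamma>0$ and $\chi<\infty$, depending only on $q,\kappa,b,M,J$, such that for all $N$ and $\Phi$*

$$
E_1-E_0\ge\Gamma .
\tag{6}
$$

*Moreover, the ground-state correlations, which are nonnegative, satisfy for every ion $i$*

$$
\sum_j\int_{-\infty}^{\infty} d\tau\,(1+|i-j|)^{3/2}e^{\Gamma|\tau|}\langle u_i(0);u_j(\tau)\rangle\le\chi .
\tag{7}
$$

Every irrational $w$ satisfies (5), through its continued-fraction convergents. So does every rational with denominator at least $q_0$. The proof occupies Secs. IV A–E.

### A. The effects of incommensuration

In a pinned phase, boundary conditions can shift $S_Q$ by an amount of order $R^2$ on an $R$-block $Q$. Incommensuration reduces this to order $R$.

**Lemma 2.** *Assume (5) and put $R=q$. Let $Q$ be the $R$-block at the origin, and suppose that the chain contains all $|j|<2R$. There is a number $s$ such that, for all $\xi$,*

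$$
P^\xi_{2R}\,e^{|S_Q-s|/R}\le C .
$$

*Consequently $\int_QD\le CR$ for every pair in equilibrium in $\Lambda_{2R}$.*

*Proof.* Let $\mu^\pm_\Phi$ be the measures of the infinite chain in $\Lambda_{2R}$ with all outside variables equal to $\pm b$. They enclose every $P_{2R}^\xi$, also for a finite chain, because an added ion at $\pm b$ exerts forces of sign $\pm$.

*Step 1: the hull function.* For the infinite chain define

$$
f(\theta)=\theta+\inf_\Lambda P^{+b}_{\Lambda}(u_{(0,0)})\big|_{\Phi=\theta},
$$

where $\Lambda$ runs over finite sets containing the origin. In the absolute coordinates $u_j+jw+\Phi$, increasing $\Phi$ by $\epsilon$ adds the force $\kappa\epsilon$ and raises the walls and boundary values. Thus $f$ is nondecreasing, and $f(\theta+1)=f(\theta)+1$. Monotonicity and translation give

$$
\mu^-_\Phi(u_{(j,\tau)})\le f(\Phi+jw)-\Phi-jw\le\mu^+_\Phi(u_{(j,\tau)}).
\tag{8}
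$$

For $X\subset\Lambda_{2R}$ put $s_X(\epsilon)=\int_X[f(\Phi+jw+\epsilon)-\Phi-jw]$.

By (5), any $q$ consecutive phases $\Phi+jw$ lie, modulo one, within $1/q$ of distinct points of a grid of mesh $1/q$. For an integer $n\ge0$, the sum of $f(\theta+n/q)-f(\theta)$ over such a grid telescopes to $n$. Hence the sum of $f(\Phi+jw+\epsilon)-f(\Phi+jw-\epsilon)$ over these $j$ is at most $2\epsilon q+3$. This is the Denjoy–Koksma argument [16]. It gives

$$
s_X(\epsilon)-s_X(-\epsilon)\le CR(1+\epsilon R),\qquad\epsilon>0 .
\tag{9}
$$

*Step 2: a force is dominated by a shift of the trap.* Let $\lambda=\kappa\epsilon$, of either sign. By convexity, $\log\mu(e^{\lambda S_X})$ is at most the mean of $\lambda S_X$ in the presence of the extra force $\lambda$ on $X$. Extending this force to the whole box, and moving the walls and boundary values by $\epsilon$, can only increase that mean. Therefore

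$$
\log\mu_\Phi^\pm(e^{\lambda S_X})\le\lambda\int_X\big[\epsilon+\mu^\pm_{\Phi+\epsilon}(u)\big].
\tag{10}
$$

*Step 3: bulk against boundary.* Let $D$ be the disagreement of $(\mu_\Phi^-,\mu_\Phi^+)$, and put $I(r)=\int_{\Lambda_r}D$. Take integers $R\le r<r+t\le2R$ with $t\ge4$. Let $X=\Lambda_r$, $\epsilon>0$ and $\rho\in[r+1,r+t/2]$. Jensen's inequality and Lemma 1 give

$$
\lambda P_\rho^{\xi'}S_X\le\log P_\rho^{\xi}e^{\lambda S_X}+C\|\xi'-\xi\|_\rho .
$$

Average over the joint sampling, and use Jensen's inequality again, then (10) and (8). The result is

$$
\mu_\Phi^+S_X\le s_X(\epsilon)+C\|D\|_\rho/\epsilon .
$$

In the same way, $\mu_\Phi^-S_X\ge s_X(-\epsilon)-C\|D\|_\rho/\epsilon$.

The average of $\|D\|_\rho$ over $\rho$ is at most $C[I(r+t)+R]/t$. The second term accounts for $|j|\ge r+t$, by (4) and $D\le2b$. With (9),

$$
I(r)\le CR(1+\epsilon R)+\frac{C}{\epsilon t}\,[I(r+t)+R].
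$$

Choosing $\epsilon$ to be a large constant times $1/t$ gives

$$
I(r)\le\tfrac14I(r+t)+CR^2/t .
$$

We iterate this bound as in elliptic regularity theory [17]. Start at $r=R$, use steps $t_k=\lfloor2^{-k-1}R\rfloor$ for $k=0,1,\dots$, and stop at the first $k$ with $t_k<4$. At that point $4^{-k}\le64/R^2$, while always $I\le CR^2$. Hence, for every $\Phi$,

$$
I(R)\le CR\sum_k2^{-k}+C\le CR .
\tag{11}
$$

*Step 4: concentration.* Apply (10) with $X=Q$ and $\lambda=1/R$. By (8), by (11) at the phase $\Phi+\epsilon$, and by (9),

$$
\log\mu^+_\Phi(e^{S_Q/R})\le[s_Q(\epsilon)+CR]/R\le s_Q(0)/R+C .
$$

Likewise, $\log\mu^-_\Phi(e^{-S_Q/R})\le-s_Q(0)/R+C$. Monotonicity proves the lemma with $s=s_Q(0)$. ∎

### B. The effects of tunneling

Lemma 2 still allows a disagreement of order one in each time slice. That is enough for one ion to remain in either of two wells, as happens at a jump of the classical hull function. Quantum fluctuations exclude this possibility.

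**Lemma 3.** *Let $R\ge4$, $A\ge6$ and $C_0\ge1$. Suppose that a pair is in equilibrium in $\Lambda_{3R}$ and that*

$$
\int_{|j|<AR,\ |\tau|<3R}D\le C_0R .
$$

*Then every function $F$ of the variables in $\Lambda_R$ satisfies*

$$
|\mu'F-\mu F|\le C\,\mathrm{osc}(F)\,\big(A^{-2}+C_0/\log R\big).
$$

*Proof.* Assume $0\le F\le1$, and put $F_r(\xi)=P_r^\xi F$ and $\ell=\lceil\sqrt R\rceil$. An overbar denotes the average over $r\in[2R,3R)$.

Under either measure, $F_r$ is a reverse martingale in $r$. Its increments are orthogonal, so $a_r^2=(\mu+\mu')[(F_{r-\ell}-F_r)^2]$ obeys

$$
\overline{a_r^2}\le2\ell/R .
\tag{12}
$$

Let $\mathbf 1_r$ be the indicator of the complement of $\Lambda_r$. The hypothesis and (4) give

$$
\overline{\|D\|_r}\le CC_0,\qquad
\overline{\|\mathbf 1_rD\|_{r-\ell}}\le C\big(C_0/\ell+A^{-2}\big).
\tag{13}
$$

Indeed, ions with $|j|\ge AR$ contribute at most $CR^2\sum_{|j|\ge AR}|j|^{-3}\le CA^{-2}$ to either norm. The second norm involves only $|j|\ge r$, and the integral of $\beta_{r-\ell}(j)$ over $r\le|j|$ is at most $C/\ell$.

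Now sample $\xi\le\xi'$ jointly. Let $v$ stand for the variables of $\Lambda_r$ with $|\tau|\le r-1$, and let $v\xi$ combine $v$ with the values of $\xi$ outside $\Lambda_r$. For every $v$, Lemma 1 applied to $\Lambda_{r-\ell}$ gives

$$
\begin{aligned}
|F_r(\xi')-F_r(\xi)|\le{}&|F_r(\xi')-F_{r-\ell}(v\xi')|+|F_r(\xi)-F_{r-\ell}(v\xi)|\\
&+C\|\mathbf 1_r(\xi'-\xi)\|_{r-\ell}.
\end{aligned}
$$

On the event $\|\xi'-\xi\|_r\le Y$, integrate against $\pi_r^\xi(v)$, and use $\pi_r^\xi\le e^{CY}\pi_r^{\xi'}$ in the first term. The complementary event has probability at most $\|D\|_r/Y$. Thus

$$
|\mu'F-\mu F|\le\|D\|_r/Y+\sqrt2\,e^{CY}a_r+C\|\mathbf 1_rD\|_{r-\ell}.
$$

Choose $e^{CY}=R^{1/8}$, average over $r$, and insert (12) and (13). ∎

### C. Correlations

We next need a finite-size criterion, of the kind developed in Ref. [18], that tolerates the Coulomb tail. Tile space-time with $L$-blocks $Q_z$, $z\in\mathbb Z^2$, and put $m(z)=\int_{Q_z}D$. Call an $L$-block $Q$ *good* if

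$$
\mathrm{osc}_\xi\,P_{3L}^\xi S_Q\le\eta L .
$$

**Lemma 4.** *One can choose $\eta>0$, an integer $A_1\ge6$ and a kernel $k\ge0$, all independent of $L$, with the following properties. If $Q_z$ is good and a pair is in equilibrium in the box $\Lambda_{2A_1L}$ around it, then*

$$
m(z)\le\sum_{z'}k(z')\,m(z+z').
\tag{14}
$$

*Moreover, $\sum_zk(z)W(z)\le\frac12$, where $W(z)=(1+|z_1|/A_1)^{3/2}e^{|z_2|/A_1}$.*

*Proof.* Take $z=0$, $G(\xi)=P^\xi_{3L}S_Q$ and $r\in[A_1L,2A_1L)$. Then

$$
m(0)=\mathbb E\int dv\,\big[\pi_r^{\xi'}(v)G(v\xi')-\pi_r^\xi(v)G(v\xi)\big].
$$

Change first the density and then the argument of $G$. We have $\mathrm{osc}\,G\le\eta L$ and $\mathrm{osc}\,S_Q\le2bL^2$, so two applications of Lemma 1 give

$$
m(0)\le C\eta L\|D\|_r+CL^2\|\mathbf 1_rD\|_{3L}.
$$

Averaging over $r$ and using (4) yields (14) with

$$
k(z)=\frac{C\eta}{A_1}\,\frac{\mathbf 1\{|z_2|\le2A_1\}}{(1+|z_1|/A_1)^{3}}
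+C\,\frac{\mathbf 1\{|z_1|\ge A_1,\ |z_2|\le3\}}{|z_1|^3}.
$$

Thus $\sum kW\le C(\eta A_1+A_1^{-2})$. Choose $A_1$ large and then $\eta$ small. ∎

Let $\mathcal B$ contain all blocks at which the hypotheses of Lemma 4 fail. Since $m\le2bL^2$, iteration of (14) gives

$$
m(z)\le2bL^2\sum_{z'\in\mathcal B}\mathcal G(z'-z),\qquad \mathcal G=\sum_{n\ge0}k^{*n}.
\tag{15}
$$

Because $W(z+z')\le W(z)W(z')$, we have $\sum\mathcal GW\le2$. In particular,

$$
m(z)\le CL^2\,[1+\mathrm{dist}(z,\mathcal B)]^{-3/2}.
\tag{16}
$$

**Blocks in the bulk are good.** Let $L=Aq$, with an integer $A\ge6$ and $\log q\ge A^3$. Suppose that the chain contains all $|j|<3L$. Consider the pair $P^{\mp b}_{3L}$, whose disagreement on the $L$-block at the origin equals the oscillation to be bounded.

Split this block into $A^2$ blocks $Q$ of size $q$. For each $Q$, the region in Lemma 3, with $R=q$, is covered by $12A$ blocks to which Lemma 2 applies. So Lemma 3 holds with $C_0=CA$, and its bound becomes $C\,\mathrm{osc}(F)/A^2$.

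Take for $F$ the variable $S_Q-s$ truncated at $\pm2q\log A$. By Lemma 2, the truncation changes either mean by at most $Cq/A^2$. Hence $\int_QD\le CqA^{-2}\log A$. The sum over $Q$ is at most $CL(\log A)/A$.

We fix $A$ so large that this is at most $\eta L$, and set $q_0=\lceil e^{A^3}\rceil$. Every $L$-block farther than $3L$ from both ends of the chain is then good. Blocks outside the chain are trivially good.

### D. Size effects and the ends of the chain

We must still exclude soft modes at the ends. We show that all blocks are good at a larger scale $L'$, whatever the length of the chain. Here $C_L$ denotes constants that may also depend on $L$.

Let $L'=A'R'$, where $A'\ge6$ is an integer and $R'$ is a large multiple of $L$. Consider the pair $P^{\mp b}_{3L'}$ around any $L'$-block $Q'$. Apply (16) at scale $L$. The set $\mathcal B$ consists of the blocks near an end of the chain and those whose box $\Lambda_{2A_1L}$ is not contained in $\Lambda_{3L'}$.

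Let $X_n$ be the part of $\Lambda_{2L'}$ belonging to ions at least $n$ sites from both ends. Summing (16) gives

$$
\int_{X_n}D\le C_LL'\big[(1+n)^{-1/2}+L'^{-1/2}\big].
\tag{17}
$$

At most $2n$ ions remain. Cut the path of each of them within $Q'$ into $A'$ pieces of duration $R'$. The integral of $u$ over one piece has oscillation $2bR'$. By (17) with $n=0$, Lemma 3 applies around each piece, with parameters $R'$, $A'$ and $C_0=C_LA'$. Altogether,

$$
\frac1{L'}\int_{Q'}D\le C_L\Big[\frac1{\sqrt{1+n}}+\frac1{\sqrt{L'}}+\frac n{A'^2}+\frac{nA'}{\log R'}\Big].
$$

Choose $n$, then $A'$, then $R'$ large enough that the right side is at most $\eta$. All $L'$-blocks are now good, for every $N$ and $\Phi$.

### E. Spectroscopic observables and hull function

*Proof of the Theorem.* Translate so that $i=0$. Let $\mu$ be the path measure on $|\tau|\le T$ with free endpoints, and let $\mu'$ be proportional to $[2b+u_0(0)]\,\mu$. By the FKG inequality these measures form a pair, and

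$$
0\le\langle u_0(0);u_y\rangle_\mu\le3b\,D(y).
$$

The pair is in equilibrium in every box that avoids the origin and lies within $|\tau|<T$.

Apply (15) at scale $L'$. The set $\mathcal B$ consists of a fixed finite set $\mathcal B_0$ near the origin, and of blocks near or beyond $\tau=\pm T$. At fixed $z$, the contribution of the latter vanishes as $T\to\infty$, uniformly in $\delta$.

Letting $\delta\to0$ and then $T\to\infty$ produces the ground-state correlations, by the Feynman–Kac formula. In this limit,

$$
\sum_zW(z)m(z)\le4bL'^2\sum_{z'\in\mathcal B_0}W(z').
$$

This is (7), with $\Gamma=1/(A_1L')$.

For any smooth function $F$ of the positions, (3) and (7) show that

$$
\int_0^\infty d\tau\,e^{\Gamma\tau}\sum_{n\ge1}|\langle n|F|0\rangle|^2e^{-(E_n-E_0)\tau}<\infty .
$$

Hence $\langle n|F|0\rangle=0$ whenever $0<E_n-E_0\le\Gamma$. The ground-state wavefunction is positive, so the vectors $F|0\rangle$ are dense, and no such level exists. This last step follows Simon [15], and it proves (6). ∎

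The Theorem controls the indicators of Ref. [9]. These are the hull function $\Phi+jw+\langle u_j\rangle$, the variance $\sigma_j^2$, the Binder cumulant

$$
B_j=1-\frac{\langle(u_j-\langle u_j\rangle)^4\rangle}{3\sigma_j^4},
$$

the normalized correlations $\langle u_i;u_j\rangle/\sigma_i\sigma_j$, and the energy slope $N^{-1}\partial_KE_0$.

**Corollary.** *Let $V=K(1+\cos2\pi x)$ with $0\le K\le K_{\max}$, and assume (5) with $M=2\pi K_{\max}$. Then the derivatives of all these indicators with respect to $K$ and $\Phi$ are bounded uniformly in $N$, $K$, $\Phi$ and the ion labels.*

*Proof.* Perturbation theory gives $\partial\langle F\rangle=\langle\partial F\rangle-\int d\tau\,\langle F(0);\partial H(\tau)\rangle$. The operator $\partial H$ is a sum of one-ion terms with bounded gradients. By (3) and (7), the integral is bounded by a constant times $\chi\sum_j\|\partial_jF\|_\infty$.

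It remains to bound $\sigma_j$ from below. Replacing the state of ion $j$ by the ground state of an empty cell cannot lower the energy, so $\langle p_j^2\rangle/2\le\pi^2/(8b^2)+2bF_0$. The uncertainty relation then gives $\sigma_j\ge1/C$. ∎

Thus the hull function does not develop jumps as $N\to\infty$. The rise of the Binder cumulant keeps a finite width, and the knee in the energy keeps a finite curvature.

### F. The phase diagram

Define $K_c(w)$ as the infimum of the depths at which $\inf_{N,\Phi}(E_1-E_0)=0$. The Theorem gives

$$
K_c(w)=\infty\quad(w\text{ irrational}),\qquad K_c(p/q)\to\infty\quad(q\to\infty).
$$

A suitable order parameter, of Edwards–Anderson type, is the long-time memory of an ion,

$$
\mathcal Q=\lim_{\tau\to\infty}\ \sup_{N,\Phi,j}\langle u_j(0);u_j(\tau)\rangle .
$$

By (6), it vanishes under (5), however bimodal the ion's distribution may be. Two further statements, both obtained by standard arguments, complete the picture. In both, $V=K(1+\cos2\pi x)$ and $b\ge1$. The first shows that hypothesis (5) cannot be dropped.

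**Proposition 1.** *Let $w$ be an integer, $\Phi=0$, and $U_r(s)=J_rs^2/2$ with $J_1>0$, as for linearized Coulomb forces. For large $K$, $\mathcal Q\ge1/32$ and $E_1-E_0=O(e^{-N})$.*

*Proof.* Write $H=\sum_jh_j-\sum_{i<j}J_{j-i}u_iu_j$, where each $h_j$ is even. Given $|u|$, the signs in the path integral form an Ising ferromagnet. By Griffiths' inequalities [19], the conditional mean of $u_yu_{y'}$ increases with $|u|$. So does the density of $|u|$ relative to its law for uncoupled ions. The latter law satisfies the FKG inequality. Averaging over it therefore gives a lower bound on $\langle u_yu_{y'}\rangle$.

Sign correlations are at least the connection probabilities for independent bonds, each open with probability equal to the hyperbolic tangent of its coupling [19]. Cut each path into slots of duration $T_0$, and call a slot *occupied* if $|u|>1/4$ throughout it. As $\delta\to0$, consecutive occupied slots are connected. Simultaneous occupied slots of neighboring ions are connected with probability at least $1-e^{-J_1T_0/16}$. Fix $T_0$ so that this exceeds $1-\varepsilon$.

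An uncoupled path is a diffusion with drift $\nu=\psi_j'/\psi_j$, where $\psi_j$ is the ground state of $h_j$. Its energy is $O(\sqrt K)$, so $\nu'+\nu^2\ge\alpha^2=K/2$ on $[0,1/3]$ for large $K$. Since $\nu(0)=0$, we have $\nu\ge\alpha\tanh\alpha u$ there.

From any starting point, $|u|$ therefore reaches $[1/3,b]$ within time $T_0$, and then stays above $1/4$ until $2T_0$, with probability at least $1-\varepsilon$ for large $K$. By the Markov property, any $n$ given slots are all unoccupied with probability at most $\varepsilon^{n/2}$.

A given contour of length $n$ thus blocks connections with probability at most $(3\varepsilon^{1/8})^n$. A contour separating two slots of one ion, $n_0$ steps apart, either encloses one of them or crosses all $N$ ions. For small $\varepsilon$, the Peierls sum is at most $1/4+n_0e^{-N}$. Hence $\langle u_j(0)u_j(n_0T_0)\rangle\ge1/32$ for $n_0\le e^N/4$. Since $\langle u_j\rangle=0$, this correlation is at most $b^2e^{-(E_1-E_0)n_0T_0}$. Both claims follow. ∎

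The second statement explains why an incommensurate chain can look pinned.

**Proposition 2.** *There is a $c>0$ such that, for large $K$ and all $N$ and $w$, $\min_\Phi(E_1-E_0)\le e^{-c\sqrt K}$.*

*Proof.* Let $\varrho(x)$ be the ground-state density of $x=u_j+jw+\Phi$. The energy $E_0$ exceeds the ground-state energy of the other ions by at most $O(\sqrt K)$, uniformly in $N$. Multiply the Schrödinger equation by the wavefunction and integrate over the other ions. For $|x|\le1/4$ this gives

$$
\varrho''\ge4[V-O(\sqrt K)]\varrho\ge K\varrho .
$$

As $\int\varrho=1$, the maximum principle makes $\varrho$ exponentially small in $\sqrt K$ on $|x|\le1/8$.

Let $F(x)$ rise linearly from $-1$ to $1$ on this interval and be constant outside it. By continuity, $\langle F\rangle=0$ for some $\Phi$. The trial state $F|0\rangle$ then gives $E_1-E_0\le\langle F'^2\rangle/(2\langle F^2\rangle)$, which proves the claim. ∎

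## V. Prospects for experimental observation

The distinction between a crossover and a transition appears in the dependence on $N$. For incommensurate spacing, a weak modulation of the trap or lattice cannot excite the ground state below the frequency $\Gamma$ in linear response, however many ions are loaded. For integer spacing in a deep lattice, Proposition 1 instead gives a lowest frequency that falls exponentially with $N$. Following this frequency as ions are added is therefore a direct test.

Our constants are far from optimal and should not be used as estimates for an apparatus. Proposition 2 also shows that the gap itself becomes very small in a deep lattice. Stick-slip motion at finite driving speed [3], and the steep five-ion curves of Ref. [9], are thus compatible with the Theorem. What it excludes is that these curves sharpen into a singularity in long incommensurate chains.

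## VI. Conclusions

We have proved that the chain (1) has a gap independent of its length at every lattice depth and every irrational spacing. The result covers Coulomb forces and all faster-decaying convex interactions. For this model it settles the questions of Ref. [9] on the size dependence and order of the incommensurate transition: there is only a crossover. At any given depth, pinning is confined to finitely many rational spacings modulo one.

The proof concerns the ground state and uses equal spacing, finite cells and fixed $\kappa>0$. It does not decide the untrapped chain, or a single trap whose stiffness vanishes as $N$ grows. Nor does it determine which noninteger rational spacings pin, or the universality class of the commensurate transitions.

## References

1. S. Aubry, Physica D **7**, 240 (1983); S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983).
2. M. Weiss and F.-J. Elmer, Phys. Rev. B **53**, 7539 (1996).
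3. A. Bylinskii, D. Gangloff, I. Counts and V. Vuletić, Nat. Mater. **15**, 717 (2016); J. Kiethe *et al.*, Nat. Commun. **8**, 15364 (2017).
4. F. Borgonovi, I. Guarneri and D. L. Shepelyansky, Phys. Rev. Lett. **63**, 2010 (1989).
5. B. Hu and B. Li, Physica A **288**, 81 (2000).
6. C.-L. Ho and C.-I. Chou, arXiv:cond-mat/0008142.
7. O. V. Zhirov, G. Casati and D. L. Shepelyansky, arXiv:cond-mat/0210379; I. García-Mata, O. V. Zhirov and D. L. Shepelyansky, arXiv:cond-mat/0606135.
8. Y. Ma, J. Wang, X. Xu, Q. Wei and S. Kais, arXiv:1405.2902.
9. P. M. Bonetti, A. Rucci, M. L. Chiofalo and V. Vuletić, arXiv:2008.12699.
10. L. Timm, L. A. Rüffert, H. Weimer, L. Santos and T. E. Mehlstäubler, arXiv:2108.07635.
11. J. Loye, J. Lages and D. L. Shepelyansky, arXiv:2002.03730.
12. M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990); M. Aizenman, R. L. Greenblatt and J. L. Lebowitz, J. Math. Phys. **53**, 023301 (2012).
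13. M. Aizenman and R. Peled, arXiv:1808.08351; J. Ding and J. Xia, arXiv:1905.05651; M. Aizenman, M. Harel and R. Peled, arXiv:1907.06459.
14. C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971); R. Holley, *ibid.* **36**, 227 (1974); C. J. Preston, *ibid.* **36**, 233 (1974); S. Karlin and Y. Rinott, J. Multivariate Anal. **10**, 467 (1980); V. Strassen, Ann. Math. Statist. **36**, 423 (1965).
15. B. Simon, Commun. Math. Phys. **31**, 127 (1973); C. M. Newman, *ibid.* **74**, 119 (1980).
16. M. R. Herman, Publ. Math. IHÉS **49**, 5 (1979).
17. M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems* (Princeton University Press, 1983).
18. B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980); F. Martinelli and E. Olivieri, *ibid.* **161**, 447 (1994).
19. R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); D. G. Kelly and S. Sherman, *ibid.* **9**, 466 (1968); G. Grimmett, *The Random-Cluster Model* (Springer, 2006), Chaps. 1 and 3.
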